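\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SAT}{\textsc{SAT}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\near}{\mathrm{nu}}
\newcommand{\uni}{\mathrm{u}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Which Partial Polymorphisms Give\\ Exponentially Improved Algorithms for SAT?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lagerkvist and Wahlstr\"om asked whether one non-trivial partial, self-dual and idempotent polymorphism (a \emph{pSDI-operation}) is enough to solve $\SAT(\Gamma)$ in time $O^*(c^n)$ with $c<2$. We study this question in their two uniform models, where the arity of a constraint may grow with $n$.

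First, if relations are given as lists of tuples, then the answer is always yes. For every $k$ we give a randomized improved algorithm for the languages preserved by the $k$-universal operation. This proves the algorithmic half of their dichotomy conjecture, in a stronger model than the one in which it was posed.

Second, if constraints are given by extension oracles, then we obtain an unconditional dichotomy for the minimal pSDI-operations. Those that we call \emph{stars}, which include the partial $k$-edge operation for every $k$, admit an improved algorithm. All others, including the $3$-universal operation, require $\Omega(2^n/\sqrt n)$ queries on instances with two constraints.

Both algorithms rest on an extension of Coppersmith's theorem on thin matrix products to arrays of any dimension. We prove it by developing an idea from the recent refutations of the hyperclique hypothesis.
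\end{abstract}

\section{Introduction}

For many NP-hard satisfiability problems, exhaustive search can be beaten by an exponential factor. The methods vary widely: local search for $k$-SAT, meet-in-the-middle for linear equations, and the polynomial method for equations of bounded degree~\cite{LPTWY}. Lagerkvist and Wahlstr\"om~\cite{LW} observed that each of these problems has an algebraic invariant of one particular kind, called a pSDI-operation. Is such an invariant, on its own, enough for an algorithm?

To make this precise, let $\Gamma$ be a possibly infinite set of Boolean relations. The problem $\SAT(\Gamma)$ asks whether a conjunction of constraints from $\Gamma$ on $n$ variables is satisfiable. An algorithm is \emph{improved} if it runs in time $O^*(2^{(1-\eps)n})$ for a constant $\eps>0$. Three models are considered in~\cite{LW}. In the \emph{non-uniform} model every finite sublanguage has its own algorithm, and only $\eps$ is shared. In the \emph{explicit representation} one algorithm handles all of $\Gamma$, and relations are lists of tuples. In the \emph{oracle model} one algorithm handles all of $\Gamma$, and it may only ask whether a partial assignment can be extended to satisfy a given constraint.

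Lagerkvist and Wahlstr\"om arranged the weakest, or \emph{minimal}, non-trivial pSDI-operations into levels. Level $k\ge3$ runs from the partial near-unanimity operation $\near_k$, via the partial edge operation $e_k$, to the $k$-universal operation $\uni_k$, whose language is the largest. They gave improved algorithms for $e_2$, for $\near_3$, and for the symmetric relations preserved by $e_3$. For $\near_k$ with $k>3$ they needed either the sunflower conjecture or a fast hyperclique algorithm. They conjectured that, for sign-symmetric languages in the non-uniform model, an improved algorithm exists exactly when some $\uni_k$ preserves the language. They proved necessity under the strong exponential-time hypothesis (SETH).

Two developments of 2026 bear on this. Subexponential algorithms have been announced for $k$-SAT with $k$ fixed~\cite{OpenAI,Claude}. Given these, every language has an improved non-uniform algorithm, so that model no longer distinguishes between languages. In addition, hypercliques can now be found faster than by exhaustive search~\cite{Fischer,ALPPW,CIMY}, which by~\cite{LW} settles $\near_k$ in the oracle model. As far as we know, every minimal operation other than $e_2$ and $\near_k$ has remained open in both uniform models. We settle all of them.

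\subsection{Universal algebraic aspects}

A pSDI-operation can be read as a closure rule. For $y\in\{0,1\}^n$ and $B\subseteq[n]$, let $y\oplus B$ be $y$ with the coordinates in $B$ flipped. Given pairwise disjoint, possibly empty sets $B_1,\dots,B_k\subseteq[n]$ and $I\subseteq[k]$, write $B_I=\bigcup_{i\in I}B_i$.

\begin{definition}\label{def:closed}
Let $\F$ be a family of subsets of $[k]$. A relation $R\subseteq\{0,1\}^n$ is \emph{$\F$-closed} if, for all $y$ and all pairwise disjoint $B_1,\dots,B_k$,
\[
y\oplus B_I\in R\ \text{ for all } I\in\F \quad\Longrightarrow\quad y\in R .
\]
\end{definition}

Each pSDI-operation $f$ has a family $\F$, its \emph{shape}, such that the set $\inv(f)$ of relations preserved by $f$ consists of the $\F$-closed relations. The operation is minimal non-trivial exactly when $\F$ contains all singletons but not $\emptyset$ (Lemma~\ref{lem:shape}). For the operations we need, the members of $\F$ other than the singletons are as follows.
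\begin{center}
\begin{tabular}{ll}
$\near_k$: & none\\
$e_k$: & $\{1,2\}$\\
$\st_k$: & $\{1,2\},\{1,3\},\dots,\{1,k\}$\\
$\uni_k$: & all sets of size at least two
\end{tabular}
\end{center}
The operation $\st_k$ is introduced here. We call a minimal non-trivial operation a \emph{star} if the non-singleton members of its shape all have size two and have a common element. Thus $\near_k$, $e_k$ and $\st_k$ are stars, while $\uni_k$ is not for $k\ge3$.

\subsection{Our results and structure of the paper}

\paragraph{The explicit representation.}
Here every non-trivial invariant suffices.

\begin{theorem}\label{thm:explicit}
For every $k\ge2$ there are $\eps_k>0$ and a zero-error randomized algorithm that solves $\SAT(\inv(\uni_k))$ in the explicit representation in expected time $2^{(1-\eps_k)n}\|I\|^{O(1)}$, where $\|I\|$ is the length of the input. The same holds for $\SAT(\inv(f))$ for every non-trivial pSDI-operation $f$ on level $k$.
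\end{theorem}

A sign-symmetric language that is not preserved by $\uni_k$ defines all $k$-clauses without quantifiers~\cite{LW}. Hence Theorem~\ref{thm:explicit} applies to every sign-symmetric language, except those that define clauses of all widths.

\paragraph{The oracle model.}
Here the answer depends on the operation.

\begin{theorem}\label{thm:oracle}
Let $f$ be a minimal non-trivial pSDI-operation.
\begin{enumerate}
\item If $f$ is a star, then for some $\eps>0$ a zero-error randomized algorithm solves $\SAT(\inv(f))$ in the oracle model in expected time $O^*(2^{(1-\eps)n})$.
\item Otherwise, every bounded-error randomized algorithm for $\SAT(\inv(f))$ in the oracle model makes $\Omega(2^n/\sqrt n)$ queries, even on instances with two constraints.
\end{enumerate}
\end{theorem}

Neither part uses a complexity assumption. Up to symmetry, exactly $k$ minimal operations on level $k\ge3$ are stars. Of the eight operations on level~3, the three with improved algorithms are $\near_3$, $e_3$ and $\st_3$. The two theorems also separate the two uniform models, already for $\uni_3$.

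For $\near_k$, the hyperclique bound of~\cite{ALPPW} gives a saving that is doubly exponentially small in $k$. A direct argument does much better.

\begin{theorem}\label{thm:nu}
For $k\ge3$, the problem $\SAT(\inv(\near_k))$ can be solved in the oracle model in time $O^*(2^{(1-\frac1{4k})n})$ and polynomial space, with one-sided error.
\end{theorem}

After preliminaries in Section~\ref{sec:prel}, Section~\ref{sec:structure} characterises the stars. Section~\ref{sec:upper} contains the algorithms and Section~\ref{sec:lower} the lower bounds.

\subsection{Technical notes and proof methods}

We split the variables into $k$ groups and view an assignment as a point of $[N]^k$. A \emph{cell} is a set defined by $k$ conditions, each of which ignores one coordinate. Using only membership tests, we show that a set preserved by $\uni_k$ is a union of a few cells and a sparse remainder. We add the constraints one at a time and recompute this description at each step, so the number of cells does not accumulate.

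The difficulty is that a solution may lie in the remainder, which must be searched without visiting all of $[N]^k$. The previous description places the relevant part of the remainder in a sparse union of cells. However, the number of these cells is a large power of the inverse density, so a small polynomial saving on each cell is not enough. We need to process all the cells at almost the cost of one. Theorem~\ref{thm:thin} does this, and it is our main technical tool.

Some tool of this strength is to be expected, since Theorem~\ref{thm:explicit} implies an improved algorithm for Max-$h$-SAT. Indeed, split the variables into $g$ equal groups, assign each clause to a set of $h$ groups containing its variables, and guess the number of satisfied clauses for each such set. This gives equations of degree $h$ on $hn/g$ variables each. They are preserved by $\uni_{h+1}$, and their explicit representation is small enough when $g$ is a large constant.

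\subsection{Related work}

The framework and the description of the minimal operations are from~\cite{LW}. The subexponential algorithms~\cite{OpenAI,Claude} extend to constraints of growing arity when the arities sum to $O(n)$; see~\cite{KKN}. Our instances have no such restriction, and we do not use these algorithms.

The closest technical work is that of Fischer~\cite{Fischer} and of Alman, Li, Pant, Pratt and Williams~\cite{ALPPW} on hypercliques, and that of Chan, Itakura, Ma and Yu~\cite{CIMY} on the $3$-uniform case. We take a central idea from them: exchange digits of two indices inside a product of two factors, and evaluate the resulting terms in different orders. Their main theorems save a small fixed power over exhaustive search. What we add is to select the exchanges by an error-correcting code and to absorb the unwanted terms into the summation index, which saves almost the whole of that index. Thin products were used to locate sparse sets of candidates by Alman and Vassilevska Williams~\cite{AVW}, in their algorithm for exact triangles.

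Cells are the cylinder intersections of multiparty communication complexity~\cite{BNS}. Our decomposition into cells is an algorithmic relative of Erd\H{o}s's box theorem~\cite{Erdos}, which has been connected to universal operations in work on non-redundancy~\cite{Carbonnel,BGJLW}. Adding constraints one by one while maintaining a compact description is the strategy of the algorithms for total Maltsev and edge operations~\cite{BD,IMMVW}. The algorithm of Theorem~\ref{thm:nu} is that of Paturi, Pudl\'ak and Zane~\cite{PPZ}, with a new bound on the probability that a variable is forced.

\section{Preliminaries}\label{sec:prel}

\subsection{Instances and representations}

An instance has $n$ variables and $m$ constraints. We identify a constraint with the set $R\subseteq\{0,1\}^n$ of assignments that satisfy it. An \emph{extension oracle} for the constraint takes a partial assignment to the variables and reports whether it extends to a member of $R$. Thus the oracle belongs to the constraint, and takes any repeated variables into account. A query has unit cost. The notation $O^*$ hides factors polynomial in $n$ and $m$ and, in the explicit representation, in the input length. Logarithms are to base~2.

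\subsection{Partial polymorphisms}

A partial operation $f$ of arity $r$ maps a subset of $\{0,1\}^r$ to $\{0,1\}$, and acts on tuples coordinatewise. It \emph{preserves} $R$ if $f(z_1,\dots,z_r)\in R$ whenever $z_1,\dots,z_r\in R$ and the value is defined in every coordinate. It is a \emph{pSDI-operation} if its domain contains $0^r$ and is closed under complement, $f(0^r)=0$, and $f(\bar t)=1-f(t)$ throughout the domain. It is \emph{trivial} if it is a restriction of a projection. A non-trivial pSDI-operation is \emph{minimal} if all its proper pSDI restrictions are trivial.

The domain has $2k+2$ elements for some $k$, which we call the \emph{level}. Let $t_1,\dots,t_k$ be the non-constant tuples with $f(t_i)=0$. For $j\in[r]$ put $I_j=\{i: t_i[j]=1\}$. The \emph{shape} of $f$ is $\F=\{I_1,\dots,I_r\}$. Operations on levels $0$ and $1$ are trivial.

\section{Structure of the Minimal Operations}\label{sec:structure}

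We first restate the description of minimal operations from~\cite{LW} in terms of shapes.

\begin{lemma}\label{lem:shape}
Let $f$ be a pSDI-operation on level $k$ with shape $\F$. Then $f$ preserves exactly the $\F$-closed relations. It is non-trivial if and only if $\emptyset\notin\F$. In that case it is minimal if and only if $\F$ contains all $k$ singletons.
\end{lemma}

\begin{proof}
Suppose $f(z_1,\dots,z_r)=y$. Each column of $(z_1,\dots,z_r)$ is constant, or equals $t_i$ or $\bar t_i$ for one $i$. Let $B_i$ be the set of columns equal to $t_i$ or $\bar t_i$. Then $z_j=y\oplus B_{I_j}$. Conversely, any $y$ and disjoint $B_1,\dots,B_k$ give a defined application in this way. This proves the first claim.

The operation agrees with the $j$th projection exactly when $I_j=\emptyset$. Removing $t_i$ and $\bar t_i$ from the domain replaces each $I_j$ by $I_j\setminus\{i\}$. For non-trivial $f$, the result is trivial exactly when $\{i\}\in\F$.
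\end{proof}

We use two immediate consequences of Definition~\ref{def:closed}. First, if $\F\subseteq\F'$, then every $\F$-closed relation is $\F'$-closed. Hence $\inv(f)\subseteq\inv(\uni_k)$ for every non-trivial $f$ on level $k$, and $\inv(f)\subseteq\inv(\st_k)$ if $f$ is a star. Second, a constraint over an $\F$-closed relation is an $\F$-closed subset of $\{0,1\}^n$, and intersections of such sets are $\F$-closed.

The next lemma shows what the other operations permit. Let $W_h$ be the set of tuples in $\{0,1\}^n$ of Hamming weight $h$.

\begin{lemma}\label{lem:hide}
Let $f$ be a minimal non-trivial pSDI-operation that is not a star. Then $f$ preserves $W_h$, and it preserves $W_h\cup\{p\}$ for every $p\in W_{h+1}$.
\end{lemma}

\begin{proof}
Let $R$ be one of these relations and let $\F$ be the shape of $f$. Suppose that $y\notin R$ but $y\oplus B_I\in R$ for all $I\in\F$. We show that $f$ is a star.

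Since $\F$ contains the singletons, every $B_i$ is non-empty. So the points $y\oplus B_I$ are distinct, and at most one $I_0\in\F$ gives a point of weight $h+1$. Let $\delta_I=|y\oplus B_I|-h$ for $I\in\F$. This is $1$ for $I=I_0$ and $0$ otherwise. Let $c=|y|-h$, a non-zero integer. Changes of weight add over disjoint sets, so $\delta_I-c=\sum_{i\in I}(\delta_{\{i\}}-c)$. That is,
\[
(|I|-1)\,c=\sum_{i\in I}\delta_{\{i\}}-\delta_I\qquad\text{for all } I\in\F .
\]
Consider a member $I$ with $|I|\ge2$. The left side is non-zero, and the right side lies in $\{-1,0,1\}$. Hence $|I|=2$, the set $I_0$ exists, and either $I_0=I$ or $I_0$ is a singleton contained in $I$. So all such $I$ have size two and contain the non-empty set $I_0$, and $f$ is a star.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{Thin products of arrays}

For $x=(x_1,\dots,x_k)$, let $x_{-i}$ be $x$ without its $i$th entry. A \emph{$k$-dimensional product with inner size $D$} takes integer tables $A_1,\dots,A_k$ and returns
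\[
\out(x)=\sum_{d\in[D]}\ \prod_{i=1}^k A_i(x_{-i},d)\qquad\text{for all } x\in[N_1]\times\dots\times[N_k].
\]
For $k=2$ this is matrix multiplication. In this subsection $\tO$ hides factors polynomial in the bit lengths of entries and indices. We use Coppersmith's theorem~\cite{Coppersmith} in the following form: for every $\eta>0$, an $M\times\lfloor M^{1/6}\rfloor$ and an $\lfloor M^{1/6}\rfloor\times M$ integer matrix can be multiplied in time $\tO(M^{2+\eta})$.

\begin{theorem}\label{thm:thin}
For every $k\ge2$ and $\eta>0$ there is a positive integer $\Lambda(k,\eta)$ such that, whenever $N_1,\dots,N_k\ge D^{\Lambda(k,\eta)}$, a $k$-dimensional product with inner size $D$ can be computed deterministically in time $\tO(N_1\cdots N_k\,D^\eta)$.
\end{theorem}

\begin{proof}
It suffices to treat, for each $D$, one choice of side lengths that are all at most $D^{\Lambda(k,\eta)}$. Larger instances are cut into boxes with these sides, and padding with zeros costs a factor of at most $2^k$. For $k=2$, Coppersmith's theorem with $M=D^6$ therefore gives $\Lambda(2,\eta)=6$.

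Let $k\ge3$, assume the theorem for $k-1$, and let $\eta\le1$. We prove the bound with $D^{2\eta}$ in place of $D^\eta$, which is enough. We may assume $\eta\log D\ge1$, since for bounded $D$ we can evaluate the definition directly.

\emph{Parameters.} Define the constants
\begin{gather*}
\Lambda_1=\max\{2,\Lambda(k-1,\eta)\},\qquad g=\lceil 2\Lambda_1/\eta\rceil,\\
\Lambda_2=\Lambda\bigl(k-1,\eta/(g+1)\bigr),\qquad Q=2^{\lceil 2(g+1)\Lambda_2/\eta\rceil}.
\end{gather*}
Put $J=2^{\lfloor\eta\log D\rfloor}$, so that $D^{\eta/2}\le J\le D^\eta$. Further, put
\[
\lambda=6\log J,\qquad \ell=g\lambda,\qquad K=J^g,\qquad D'=D^{g+1},\qquad M=(D')^{\max\{6,\Lambda_2\}}.
\]
Then
\begin{equation}\label{eq:par}
D^2\le D^{\Lambda_1}\le K,\qquad KD\le D',\qquad K^6\le M,\qquad (D')^{\Lambda_2}\le\min\{M,\,Q^{\lambda/4}\}.
\end{equation}
A Hamming ball of radius $\lambda/4$ in $\{0,1\}^\lambda$ has at most $2^{5\lambda/6}$ points. So greedy selection finds a code $\mathcal K\subseteq\{0,1\}^\lambda$ with $J$ words and minimum distance at least $\lambda/4$, in time $\tO(2^{2\lambda})$. We regard the $K$ elements of $\mathcal K^g$ as bit strings of length $\ell$, each made of $g$ codewords.

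\emph{A change of variables.} We choose the side lengths so that
\[
x_1=(c,y,y')\in\mathcal K^g\times[Q]^\ell\times[M],\qquad x_2=(z,z')\in[Q]^\ell\times[M],\qquad x_3,\dots,x_k\in[M].
\]
Since $Q$ is constant and $\ell=O(\log D)$, all sides are at most $D^{\Lambda}$ for some $\Lambda$ depending only on $k$ and $\eta$. Let $P$ be their product. Note that $P\ge2^{2\lambda}$.

Replace $(y,z)$ by an array $u=(u_{t,e})_{t\in[\ell],\,e\in\{0,1\}}$ of $2\ell$ digits from $[Q]$, where
\[
y_t=u_{t,c_t},\qquad z_t=u_{t,1-c_t}.
\]
For each $c$ this is a bijection. Write $v=(y',z',x_3,\dots,x_k)$, so that the points $x$ correspond to the triples $(c,u,v)$. Let $a_i^c=a_i^c(u,v,d)$ be the value of $A_i(x_{-i},d)$ at the point $(c,u,v)$. Then:
\begin{itemize}
\item $a_1^c$ does not depend on $y'$ or on the digits $u_{t,c_t}$;
\item $a_2^c$ does not depend on $z'$ or on the digits $u_{t,1-c_t}$;
\item $a_i^c$ does not depend on $x_i$, for $i\ge3$.
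\end{itemize}
Define $U(u,v,d)=\sum_{c'\in\mathcal K^g}a_2^{c'}a_3^{c'}$. Writing $a_2^ca_3^c$ as $U$ minus the other summands gives
\begin{equation}\label{eq:split}
\out(c,u,v)=\sum_d U\,a_1^c\prod_{i\ge4}a_i^c\ -\ \sum_{c'\ne c}\ \sum_d \bigl(a_1^c\,a_2^{c'}\bigr)\,a_3^{c'}\prod_{i\ge4}a_i^c .
\end{equation}

\emph{Computing $U$.} Fix $u$, $d$ and all of $v$ except $z'$ and $x_3$. Then $a_3^{c'}$ is a matrix indexed by $(z',c')$, and $a_2^{c'}$ is a matrix indexed by $(c',x_3)$. As $M\ge K^6$, the case $k=2$ multiplies them in time $\tO(M^2K^{1/2})$. There are $PD/(KM^2)$ such products. The total time is $\tO(PD/K^{1/2})$, which is $\tO(P)$ by~\eqref{eq:par}.

\emph{The first sum.} Fix $u$, $z'$ and $x_3$. The remaining $k-1$ variables are $c,y',x_4,\dots,x_k$. The factor $U$ ignores $c$, the factor $a_1^c$ ignores $y'$, and $a_i^c$ ignores $x_i$ for $i\ge4$. So this is a $(k-1)$-dimensional product with inner size $D$ and all sides at least $D^{\Lambda_1}$. By induction the total time is $\tO(PD^\eta)$.

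\emph{The second sum.} Fix $c$. Classify each $c'\ne c$ by the index of the first of its $g$ codewords that differs from the corresponding codeword of $c$, together with the value of that codeword. There are at most $gJ$ classes. For each class there is a set $T\subseteq[\ell]$ of size at least $\lambda/4$ such that $c'_t=1-c_t$ for all $t\in T$ and all $c'$ in the class.

Let $w=(u_{t,c_t})_{t\in T}$. The factor $a_1^c$ ignores $w$. So does $a_2^{c'}$ for every $c'$ in the class, because $u_{t,c_t}=u_{t,1-c'_t}$ for $t\in T$. Fix $y'$, $z'$ and the digits of $u$ outside $w$. The remaining $k-1$ variables are $w,x_3,\dots,x_k$. They are ignored by the factors $a_1^ca_2^{c'},\ a_3^{c'},\ a_4^c,\dots,a_k^c$, respectively.

The contribution of the entire class is therefore a $(k-1)$-dimensional product with inner index $(c',d)$. By~\eqref{eq:par}, we may pad the inner size to $D'$, and all sides are at least $(D')^{\Lambda_2}$. By induction it costs $\tO((D')^{\eta/(g+1)})=\tO(D^\eta)$ per output. Summing over all $c$ and all classes gives $\tO(gJ\cdot PD^\eta)=\tO(PD^{2\eta})$.

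In each recursive call every side is at least the inner size. So each input table is no larger than the output, and it can be written down within the stated time. Bit lengths grow by a constant factor and an additive $O(\log D)$ at each of the constantly many levels of recursion.
\end{proof}

\subsection{Cells and covers}

Fix $k\ge2$. After adding fewer than $k$ unconstrained variables, we split the variables into $k$ groups of equal size. We identify the assignments with $\Omega=[N]^k$, where $N=2^{n/k}$. Let $x[i\gets b]$ be $x$ with coordinate $i$ replaced by $b$, and let $x[I\gets a]$ be $x$ with $x_i$ replaced by $a_i$ for all $i\in I$. A \emph{line in direction $i$} is a set $\{x[i\gets b]:b\in[N]\}$.

If $B_i$ is the set of variables in group $i$ on which $x_i$ and $a_i$ differ, then $x[I\gets a]=x\oplus B_I$. Hence every $S\subseteq\Omega$ preserved by $\uni_k$ satisfies
\begin{equation}\label{eq:box}
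x[I\gets a]\in S\ \text{ for all non-empty } I\subseteq[k]\quad\Longrightarrow\quad x\in S .
\end{equation}

A \emph{cell} is a set $\{x\in\Omega:\varphi_i(x_{-i})=1\text{ for all }i\in[k]\}$, stored as the $k$ Boolean tables $\varphi_i$ with $N^{k-1}$ entries each. The intersection of two cells is a cell, obtained by multiplying tables entrywise. Every subcube of $\{0,1\}^n$ is a cell, because $k\ge2$.

Set
\[
\kappa=3(k+1)2^k,\qquad \Lambda_0=(\kappa+k)\,\Lambda\bigl(k,1/(\kappa+k)\bigr)+1 .
\]
Let $s$ be the largest power of two with $s^{\Lambda_0}\le N$, and put $\theta=s^{k+1}$. We may assume $s\ge2$, as otherwise $n$ is bounded. Since $s>\frac12\,2^{n/(k\Lambda_0)}$, a running time of $O^*(2^n/s)$ is an improved one. Note that
\begin{equation}\label{eq:budget}
N^{k-1}\theta^{3\cdot2^k}=N^{k-1}s^\kappa\le 2^n/s .
\end{equation}
Identify $[N]$ with $[N/s]\times[s]$ and write $x_i=(p_i,o_i)$. A \emph{tile} is the set of the $s^k$ points with a given value of $p=(p_1,\dots,p_k)$.

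\begin{lemma}\label{lem:search}
Given a family $\E$ of at most $s^\kappa$ cells with union $E$, we can list the tiles that meet $E$ in time $O^*(2^n/s)$. Hence, in time $O^*(2^n/s+s^k|E|)$, we can either find a solution of the instance or conclude that $E$ contains none.
\end{lemma}

\begin{proof}
For $C\in\E$ and $o\in[s]^k$, let $A_i(p_{-i},(C,o))$ be the entry of the $i$th table of $C$ at $(p_{-i},o_{-i})$. Then $\out(p)$ is the sum, over $C\in\E$, of the number of points of $C$ in tile $p$. Pad the inner size to $D=s^{\kappa+k}$. By the choice of $\Lambda_0$, Theorem~\ref{thm:thin} applies with sides $N/s$ and $\eta=1/(\kappa+k)$. It takes time $O^*((N/s)^k s)$, which is $O^*(2^n/s)$.

At most $|E|$ tiles meet $E$. For the second claim, test every point of these tiles against all constraints.
\end{proof}

For $Z\subseteq\Omega$, a direction $i$ and a sequence $H$ of elements of $[N]$, define
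\[
\miss_i(Z,H)=\{x\in\Omega: x[i\gets b]\notin Z\text{ for all }b\in H\}.
\]
This set is a cell, since its defining condition ignores $x_i$. A \emph{sample of size $L$} is a sequence of $L$ independent uniform elements of $[N]$.

\begin{lemma}\label{lem:sample}
If $H$ is a sample of size $L$, then $\mathbb E\,|Z\cap\miss_i(Z,H)|\le 2^n/L$ for every fixed $Z$.
\end{lemma}

\begin{proof}
A line in direction $i$ with $t$ points of $Z$ contributes $t(1-t/N)^L\le te^{-tL/N}\le N/L$ in expectation. There are $N^{k-1}$ such lines.
\end{proof}

The object that our algorithms maintain is the following.

\begin{definition}
Let $Z\subseteq\Omega$. A \emph{cover for $Z$} is a family of at most $\theta^{2^k}$ cells, each contained in $Z$, whose union contains every solution of the instance.
\end{definition}

A cover may omit points of $Z$, provided that they are not solutions.

\subsection{An improved algorithm for $k$-universal SAT}

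We first decompose a set using membership tests alone.

\begin{lemma}\label{lem:decomp}
Let $S\subseteq\Omega$ satisfy~\eqref{eq:box}. With $O(2^n/s)$ membership tests for $S$ and $O^*(2^n/s)$ further time, we can construct random families $\mathcal G$ and $\mathcal B$ of at most $\theta^{2^k}$ cells each, such that
\begin{enumerate}
\item every cell of $\mathcal G$ is contained in $S$;
\item every point of $S$ lies in a cell of $\mathcal G$ or of $\mathcal B$; and
\item $\mathbb E\,|S\cap\bigcup\mathcal B|\le k\,2^n/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le j\le k$ and $a\in[N]^j$, define
\[
C_a=\{x: x[I\gets a]\in S\text{ for all non-empty }I\subseteq[j]\},\qquad S_a=S\cap C_a .
\]
The condition for $I$ ignores $x_{\min I}$, so $C_a$ is a cell. For $j=0$ we have $S_a=S$. For $j=k$ we have $C_a\subseteq S$ by~\eqref{eq:box}. For $j<k$ and $b\in[N]$, the definitions give
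\begin{equation}\label{eq:step}
S_{(a,b)}=\{x\in S_a: x[j+1\gets b]\in S_a\}.
\end{equation}

Draw independent samples $H_1,\dots,H_k$, where $H_j$ has size $\theta^{2^{j-1}}$. Then $H_1\times\dots\times H_j$ has at most $\theta^{2^j-1}$ elements. Let
\begin{align*}
\mathcal G&=\{C_a: a\in H_1\times\dots\times H_k\},\\
\mathcal B&=\{C_a\cap\miss_{j+1}(S_a,H_{j+1}):0\le j<k,\ a\in H_1\times\dots\times H_j\}.
\end{align*}
Both families have at most $\theta^{2^k}$ members. Each table entry takes $O(\theta^{2^k})$ membership tests, so~\eqref{eq:budget} gives the time bound. Item~1 holds by the above.

For item~2, let $x\in S$ lie in no cell of $\mathcal B$. Suppose $x\in S_a$ with $a\in H_1\times\dots\times H_j$ and $j<k$. Then $x\notin\miss_{j+1}(S_a,H_{j+1})$, so by~\eqref{eq:step} we have $x\in S_{(a,b)}$ for some $b\in H_{j+1}$. Starting from $j=0$, after $k$ steps we reach a cell of $\mathcal G$ that contains $x$.

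For item~3, fix $j<k$ and condition on $H_1,\dots,H_j$. The cell of $\mathcal B$ indexed by $a$ meets $S$ in $S_a\cap\miss_{j+1}(S_a,H_{j+1})$. By Lemma~\ref{lem:sample}, this set has expected size at most $2^n/\theta^{2^j}$. Summing over the at most $\theta^{2^j-1}$ choices of $a$ gives $2^n/\theta$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:merge}
Suppose that the constraints $R_1,\dots,R_m$ are preserved by $\uni_k$, and that we are given a cover for each of them. Then the instance can be decided without error in expected time $O^*(2^n/s)$.
\end{lemma}

\begin{proof}
Let $S_j=R_1\cap\dots\cap R_j$. This set satisfies~\eqref{eq:box}, and membership in it is decided by testing $j$ constraints. For $j=1,\dots,m$ in turn, we either find a solution and stop, or compute a cover for $S_j$. We start from the cover $\{\Omega\}$ for $S_0=\Omega$.

Let $\mathcal C$ be the cover for $S_{j-1}$ and $\mathcal C'$ the cover for $R_j$. Apply Lemma~\ref{lem:decomp} to $S_j$ to obtain $\mathcal G$ and $\mathcal B$, and form
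\[
\E=\{C\cap C'\cap C'': C\in\mathcal C,\ C'\in\mathcal C',\ C''\in\mathcal B\}.
\]
This family has at most $\theta^{3\cdot2^k}=s^\kappa$ cells, and by~\eqref{eq:budget} it can be built in time $O^*(2^n/s)$. Since $C\cap C'\subseteq S_j$, its union lies in $S_j\cap\bigcup\mathcal B$ and has expected size at most $k2^n/s^{k+1}$. So Lemma~\ref{lem:search} searches it in expected time $O^*(2^n/s)$.

Suppose that this finds no solution. Every solution lies in $S_j$, in a cell of $\mathcal C$ and in a cell of $\mathcal C'$. Therefore it lies in no cell of $\mathcal B$, and so it lies in a cell of $\mathcal G$. Thus $\mathcal G$ is a cover for $S_j$.

The union of a cover for $S_m$ is exactly the set of solutions. The first part of Lemma~\ref{lem:search} decides whether it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
If some relation in the input has more than $s$ tuples, then $\|I\|>s$, and exhaustive search already runs in time $(2^n/s)\|I\|^{O(1)}$. Otherwise each constraint is a union of at most $s$ subcubes, one for each tuple that is consistent with the repeated variables in its scope. These subcubes form a cover, and Lemma~\ref{lem:merge} applies. We may take $\eps_k=1/(k\Lambda_0)$. The last statement of the theorem follows from $\inv(f)\subseteq\inv(\uni_k)$.
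\end{proof}

\subsection{An improved algorithm for stars}

By Lemma~\ref{lem:merge}, it remains to construct a cover for a single constraint from its extension oracle.

\begin{lemma}\label{lem:star}
Let $R$ be a constraint preserved by $\st_k$ and given by an extension oracle. In expected time $O^*(2^n/s)$ we can find either a solution of the instance or a cover for $R$.
\end{lemma}

\begin{proof}
For $b=(b_2,\dots,b_k)\in[N]^{k-1}$, define the cell
\[
P_b=\{x: x[i\gets b_i]\in R\text{ for }i=2,\dots,k\}.
\]
The closure rule of $\st_k$ says that if $x\in P_b$ and $x[1\gets a]\in P_b\cap R$, then $x\in R$. Exchanging the roles of the two points, we obtain
\begin{equation}\label{eq:star}
x\in P_b\ \text{ and }\ x[1\gets a]\in P_b\quad\Longrightarrow\quad\bigl(x\in R\iff x[1\gets a]\in R\bigr).
\end{equation}
Draw independent samples $H_2,\dots,H_k$ of size $\theta$ and $H_1$ of size $\theta^k$. Put $H=H_2\times\dots\times H_k$. We perform two searches, and stop if either finds a solution.

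First, for each $i\ge2$ we list $R\cap\miss_i(R,H_i)$ and test its points against all constraints. To do so, consider each line in direction $i$, and test its $\theta$ points with coordinate $i$ in $H_i$. If none is in $R$, enumerate the points of $R$ on the line by backtracking over the variables of group $i$. With the extension oracle this takes $O(n(1+t))$ queries if there are $t$ such points. By Lemma~\ref{lem:sample}, the expected total time is $O^*(N^{k-1}\theta+2^n/\theta)$.

Second, we apply Lemma~\ref{lem:search} to the cells
\[
P_b\cap\miss_1(P_b,H_1),\qquad b\in H .
\]
There are at most $\theta^{k-1}$ of them. By Lemma~\ref{lem:sample}, conditioned on $H$, each has expected size at most $2^n/\theta^k$. Their union has expected size at most $2^n/\theta$, so this search takes expected time $O^*(2^n/s)$.

If no solution has been found, we return the cells
\[
G_{a,b}=P_b\cap\{x: x[1\gets a]\in P_b\cap R\},\qquad a\in H_1,\ b\in H .
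\]
There are at most $\theta^{2k-1}\le\theta^{2^k}$ of them, and each is contained in $R$ by~\eqref{eq:star}. Let $x$ be a solution, so that $x\in R$. As the first search did not find $x$, we have $x\in P_b$ for some $b\in H$. As the second did not find it, we have $x[1\gets a]\in P_b$ for some $a\in H_1$. By~\eqref{eq:star}, $x[1\gets a]\in R$, and hence $x\in G_{a,b}$.

All tables used here can be built with $O(N^{k-1}\theta^{2k})$ queries, which is $O(2^n/s)$ by~\eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}, part 1]
If $f$ is a star on level $k$, then $\inv(f)\subseteq\inv(\st_k)\subseteq\inv(\uni_k)$. Apply Lemma~\ref{lem:star} to each constraint, and then Lemma~\ref{lem:merge}.
\end{proof}

\subsection{A direct algorithm for $k$-NU-SAT}

\begin{proof}[Proof of Theorem~\ref{thm:nu}]
Give each variable an independent uniform time in $[0,1]$, and assign the variables in order of time. A variable is \emph{forced} if, given the values assigned so far, some oracle rejects one of its two values. A forced variable receives the other value, and the trial fails if both values are rejected. Any other variable receives a random value. At the end we test the assignment.

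Let $S\neq\emptyset$ be the set of solutions. For $x\in S$, let $\sigma(x)$ be the number of $i$ with $x\oplus\{i\}\notin S$. Fix such an $i$, and a constraint $R$ that excludes $y=x\oplus\{i\}$. Say that $Z\subseteq[n]\setminus\{i\}$ \emph{repairs} $y$ if $y\oplus B\in R$ for some $B\subseteq Z$. On the run that follows $x$, variable $i$ is forced unless the set of later variables repairs $y$. There cannot be $k-1$ pairwise disjoint repairing sets, since together with $\{i\}$ they would give $y\in R$ by $\near_k$.

Condition on variable $i$ having time $1-\tau$ with $\tau\le1/(2k)$. Choose $2k$ disjoint intervals of length $\tau$, one of which is $(1-\tau,1]$. The sets of other variables with times in these intervals are disjoint and identically distributed, and fewer than $k$ of them repair $y$. So the later variables repair $y$ with probability at most $1/2$. Hence $i$ is forced with probability at least $1/(4k)$.

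By Jensen's inequality, a trial outputs $x$ with probability at least $2^{-n+\sigma(x)/(4k)}$. Every non-empty $S\subseteq\{0,1\}^n$ satisfies $\sum_{x\in S}2^{\sigma(x)-n}\ge1$~\cite{PPZ}. As $\sigma(x)\le n$, a trial succeeds with probability at least
\[
2^{-n+n/(4k)}\sum_{x\in S}2^{(\sigma(x)-n)/(4k)}\ \ge\ 2^{-n+n/(4k)} .
\]
Repeating the trial $O(2^{n-n/(4k)})$ times proves the theorem.
\end{proof}

\paragraph{Section summary.}
Under any non-trivial pSDI-operation, covers for the individual constraints can be combined in improved time. A short list of tuples supplies a cover directly, and for stars an extension oracle supplies one. We show next that for the other minimal operations it does not.

\section{Lower Bounds}\label{sec:lower}

Throughout this section, $f$ is a minimal non-trivial pSDI-operation that is not a star, and $h=\lceil n/2\rceil-1$. Thus $|W_{h+1}|=\Theta(2^n/\sqrt n)$.

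\subsection{An unconditional bound in the extension oracle model}

A query asks whether a subcube meets a constraint. The \emph{bottom} of a subcube is the point obtained by setting all its free variables to $0$. We use the following observation.
\begin{quote}
$(*)$ If a subcube contains $p\in W_{h+1}$ and is disjoint from $W_h$, then $p$ is its bottom.
\end{quote}
Indeed, if a free variable had value $1$ in $p$, then changing it would give a point of $W_h$ in the subcube.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}, part 2]
Let $I_0$ be the instance with constraints $W_h$ and $W_{h+1}$. For $p\in W_{h+1}$, let $I_p$ be the instance with constraints $W_h\cup\{p\}$ and $W_{h+1}$. By Lemma~\ref{lem:hide}, all are instances of $\SAT(\inv(f))$. Every $I_p$ is satisfiable and $I_0$ is not. By $(*)$, a query has different answers on $I_0$ and $I_p$ for at most one $p$.

Consider an algorithm with error probability at most $1/3$ that makes $T$ queries in expectation on $I_0$. Choose $p\in W_{h+1}$ uniformly, and run the algorithm on $I_0$ and on $I_p$ with the same random bits. The runs coincide unless the run on $I_0$ makes a query that distinguishes $I_p$ from $I_0$. This happens with probability at most $T/|W_{h+1}|$. The acceptance probabilities differ by at least $1/3$, so $T\ge|W_{h+1}|/3$.
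\end{proof}

\subsection{Oracles given as circuits}

The same construction applies when the algorithm may inspect the implementation of the oracles.

\begin{corollary}
Suppose that $\SAT(\inv(f))$ has a bounded-error algorithm with running time $2^{(1-\eps)n}\|I\|^{O(1)}$ when the extension oracles are given as Boolean circuits. Then satisfiability of an arbitrary Boolean circuit $\Phi$ with $n$ inputs can be decided with bounded error in time $2^{(1-\eps)n}(n+|\Phi|)^{O(1)}$.
\end{corollary}

\begin{proof}
The Valiant--Vazirani reduction~\cite{VV} adds random parity constraints to $\Phi$ so that, if $\Phi$ is satisfiable, exactly one solution remains with probability $\Omega(1/n)$. Apply it, negate a uniformly random set of inputs, and call the result $\Phi'$. Form the instance with constraints
\[
W_h\cup\{p\in W_{h+1}:\Phi'(p)=1\}\qquad\text{and}\qquad W_{h+1}.
\]
By $(*)$, an extension query is answered by counting its fixed ones and free variables, and evaluating $\Phi'$ on at most one point. So the oracles have circuits of polynomial size.

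If $\Phi$ is unsatisfiable, the instance is always $I_0$. If $\Phi$ is satisfiable, then with probability $\Omega(n^{-3/2})$ it is $I_p$ for some $p$. Reduce the error of the assumed algorithm to $O(n^{-3})$, run it within its time bound on $\Theta(n^2)$ independent such instances, and accept if any run accepts. Instances outside $\SAT(\inv(f))$ arise only when $\Phi$ is satisfiable, so they cannot cause a wrong acceptance.
\end{proof}

\section{Discussion and Conclusions}

A single non-trivial pSDI-operation gives an improved algorithm when relations are listed explicitly. With extension oracles, a minimal operation gives one exactly when it is a star. By Lemma~\ref{lem:hide}, the obstruction for all other minimal operations is the same: they allow one tuple to be hidden next to a layer of the cube. We close with the limits of these results.

\textbf{Running time.} The savings in Theorems~\ref{thm:explicit} and~\ref{thm:oracle} are very small, and the algorithms use randomness and exponential space. Does $e_k$ admit a saving of $1/k^{O(1)}$, as $\near_k$ does?

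\textbf{Beyond minimal operations.} Theorem~\ref{thm:oracle} does not classify non-minimal operations or sets of operations. Such a language has an improved oracle algorithm if some $\st_k$ preserves it, and has none if it contains the relations of Lemma~\ref{lem:hide}. We do not know what happens in between.

\textbf{The explicit representation.} We prove no converse to Theorem~\ref{thm:explicit}. The converse in~\cite{LW} assumes SETH, which the announced algorithms~\cite{OpenAI,Claude} refute. The sign-symmetric languages that remain are those that define clauses of all widths, so the outstanding question is whether the language of all Boolean relations has an improved algorithm in the explicit representation.

\begin{thebibliography}{99}

\bibitem{ALPPW} J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{AVW} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

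\bibitem{BNS} L.~Babai, N.~Nisan, and M.~Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput. Syst. Sci.}, 45(2):204--232, 1992.

\bibitem{BGJLW} J.~Brakensiek, V.~Guruswami, B.~M.~P. Jansen, V.~Lagerkvist, and M.~Wahlstr\"om. The richness of CSP non-redundancy. arXiv:2507.07942, 2025.

\bibitem{BD} A.~Bulatov and V.~Dalmau. A simple algorithm for Mal'tsev constraints. \emph{SIAM J. Comput.}, 36(1):16--27, 2006.

\bibitem{Carbonnel} C.~Carbonnel. On redundancy in constraint satisfaction problems. In \emph{Proc. CP}, 2022.

\bibitem{CIMY} T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

\bibitem{Claude} Claude (Anthropic). Preprint giving a subexponential algorithm for 3-SAT, October 2026. Cited as described in~\cite{ALPPW,Fischer}.

\bibitem{Coppersmith} D.~Coppersmith. Rapid multiplication of rectangular matrices. \emph{SIAM J. Comput.}, 11(3):467--471, 1982.

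\bibitem{Erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.

\bibitem{Fischer} N.~Fischer. The hyperclique hypothesis is false. arXiv:2611.03880, 2026.

\bibitem{IMMVW} P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote, and R.~Willard. Tractability and learnability arising from algebras with few subpowers. \emph{SIAM J. Comput.}, 39(7):3023--3037, 2010.

\bibitem{KKN} T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-set cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{LW} V.~Lagerkvist and M.~Wahlstr\"om. Which NP-hard SAT and CSP problems admit exponentially improved algorithms? arXiv:1801.09488, 2018. Journal version: The (coarse) fine-grained structure of NP-hard SAT and CSP problems. \emph{ACM Trans. Comput. Theory}, 14(1), Article~2.

\bibitem{LPTWY} D.~Lokshtanov, R.~Paturi, S.~Tamaki, R.~Williams, and H.~Yu. Beating brute force for systems of polynomial equations over finite fields. In \emph{Proc. SODA}, 2017.

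\bibitem{OpenAI} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026. Cited as described in~\cite{ALPPW,Fischer}.

\bibitem{PPZ} R.~Paturi, P.~Pudl\'ak, and F.~Zane. Satisfiability coding lemma. \emph{Chicago J. Theor. Comput. Sci.}, 1999.

\bibitem{VV} L.~G. Valiant and V.~V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theor. Comput. Sci.}, 47:85--93, 1986.

\end{thebibliography}
\end{document}
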